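# The complete decay of a large unreliable storage network, at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Feuillet and Robert determined the decay of a replicated storage network under a strict stability condition. They left open the critical loads and a conjectured cascade of time scales in overload. We settle both questions by coupling the loss times with those of an explicit pure-death process. The coupling gives a law of large numbers and a central limit theorem at every stage of the cascade, and a Gumbel law for the extinction time. We also find the time needed to reach the critical loads, and an averaging principle inside the last critical window.

## 1. The model and previous results

Fix $d\ge2$. The state is $x=(x_1,\dots,x_d)$, where $x_k$ counts the files with $k$ copies. Each copy is erased at rate $1$, and a file with no copy is lost. At rate $n$, a surviving file with the fewest copies receives one more, unless all surviving files have $d$ copies. Put
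$$A=\sum_k x_k,\qquad F=A(0),\qquad \tau_m=\inf\{t:A(t)\le m\}.$$
This is the model of [1], with time in units of $1/\mu$ and $n=\lambda N/\mu$. The *load* $f=\lim F/n$ equals $\beta\mu/\lambda$ in the notation of [1].

The best previous results are as follows.

* For $f<1/d$, starting with $d$ copies of every file, [1, Theorems 2 and 3] give a law of large numbers and a central limit theorem for $A(n^{d-1}t)$.
* For $1/(p+1)<f<1/p$ with $2\le p<d$, starting from a local equilibrium, [1, Theorem 4] gives a law of large numbers on the single scale $n^{p-1}$. The remark after it conjectures that on each later scale $n^{q-1}$, $q<d$, the number of files falls to about $n/(q+1)$.
* For $d=2$, Feuillet and Robert [2] had proved the stable law of large numbers, and a diffusion limit on bounded time intervals at $f=1/2$.

The critical loads $f=1/q$ are explicitly excluded in [1], because the fast process is then null recurrent. This also blocks the conjectured cascade, since each later stage starts at a critical load. I know of no subsequent result on these questions. The sequel [3] treats a different model, with local repair capacity.

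## 2. New results

For $2\le q\le d$, let $\ell_q=1/(q+1)$ if $q<d$, and $\ell_d=0$. Define
$$\vartheta_q(u)=\frac{(1-qu)_+}{q!\,(u-\ell_q)}\quad(u>\ell_q),\qquad \theta_q(a)=n^{q-2}\vartheta_q(a/n).$$

**Theorem 1 (strong approximation).** Fix $\kappa\ge1$. There are constants $C,K,n_0$, depending only on $d$ and $\kappa$, with the following property. Let $n\ge n_0$, and start from any state with $x_1=0$ and $n/\kappa\le F\le\kappa n$. Put
$$Y=K\sqrt{n\log n},\qquad m_q=\lceil \ell_qn+Y\rceil\ \ (q<d),\qquad m_d=0.$$
There are independent mean-one exponential variables $\mathcal E_1,\dots,\mathcal E_F$ such that, for all $2\le q\le d$ and $m_q\le m\le F$,
$$\mathbb E\max_{m\le k\le F}\Big|\tau_k-\sum_{a=k+1}^F\theta_q(a)\mathcal E_a\Big|\le Cn^{q-2}\log n\times\begin{cases}\Lambda_m,&q<d,\\ \sqrt{\Lambda_m},&q=d,\end{cases}$$
where $\Lambda_m=n/(m+1-\ell_qn)$.

There is no stability condition, and the bound is uniform across the critical loads.

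In the next two theorems, $x_1(0)=0$ and $F/n\to f$, where $f\in(0,\infty)$ is arbitrary. Put $f_q=\min(f,1/q)$. If $f>\ell_q$, let $T_q(u)=\int_u^f\vartheta_q$. On $(\ell_q,f_q]$ this function is
$$T_q(u)=\frac1{q!}\Big[(1-q\ell_q)\log\frac{f_q-\ell_q}{u-\ell_q}-q(f_q-u)\Big].$$
Let $a_q:[0,\infty)\to(\ell_q,f_q]$ be its inverse. Let $I_q=[0,\infty)$ if $f<1/q$, and $I_q=(0,\infty)$ otherwise.

**Theorem 2.** Let $2\le q\le d$.

**(a) Cascade.** If $f\le\ell_q$, then $A(n^{q-1}t)/n\to f$ in probability for each $t$. If $f>\ell_q$, then $A(n^{q-1}t)/n\to a_q(t)$ in probability, locally uniformly on $I_q$. In the latter case, at time $n^{q-1}t$ with $t>0$,
$$(x_q,x_{q+1})/n\to\big((q+1)a_q(t)-1,\ 1-qa_q(t)\big)\ \ (q<d),\qquad x_d/n\to a_d(t)\ \ (q=d).$$

**(b) Fluctuations.** Suppose $f>\ell_q$ and $\sqrt n\int_f^{F/n}\vartheta_q\to\gamma\in\mathbb R$. (This holds whenever $(F-fn)/\sqrt n$ converges.) Then, locally uniformly on $I_q$,
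$$\frac{A(n^{q-1}t)-na_q(t)}{\sqrt n}\ \Rightarrow\ \frac{\gamma+\mathcal B\big(\int_{a_q(t)}^{f}\vartheta_q^2\big)}{\vartheta_q(a_q(t))},$$
where $\mathcal B$ is a standard Brownian motion.

**(c) Reaching a critical load.** If $q\ge3$, $f>1/q$ and $m=n/q+O(\sqrt n)$, then
$$\mathbb E\Big|\tau_m-\frac{n^{q-2}\log n}{2\,q!}\Big|=O(n^{q-2}\log\log n).$$

**(d) Extinction.** For every real $t$,
$$\mathbb P\big(d!\,n^{1-d}\tau_0-\log(f_dn)+df_d\le t\big)\to e^{-e^{-t}}.$$

The case $q=d$, $f<1/d$ of (a) and (b) recovers the main theorems of [1]. Since $a_q(\infty)=\ell_q$, part (a) proves the conjectured cascade.

Part (c) shows that the order $n^{q-2}\log n$ in Theorem 1 is attained when $q\ge3$, because the approximating sum vanishes at $k=\lceil n/q\rceil$.

The last result describes the null-recurrent regime at $f=1/d$ itself. Let $h(s)=\mathbb E[\mathcal N-s\mid\mathcal N>s]$, where $\mathcal N$ is standard normal.

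**Theorem 3 (critical window).** Let $d\ge3$ and $F\ge m\ge m'$. Suppose $(n-dm)/\sqrt n\to s_0$ and $(n-dm')/\sqrt n\to s_1$, both finite. Then
$$\frac{\tau_{m'}-\tau_m}{n^{d-2}}\to\frac1{d!}\int_{s_0}^{s_1}\frac{ds}{h(s)}\quad\text{in }L^1.$$

**Method.** We construct an explicit approximate solution of a Poisson equation and control its error down to distance $Y$ from the critical loads. A separate estimate bounds the time needed to cross the remaining gap. This is a form of the perturbed test function method of Papanicolaou, Stroock and Varadhan [4]. The deficit variable, quadratic test functions and the comparison with an $M/M/\infty$ queue are ideas from [1]. No theorem of [1] is used.

## 3. Preliminaries

Throughout, $n$ is large and all states satisfy $A\le\kappa n$. Positive constants $c,C$ and implied constants depend only on $d,\kappa$; in Sections 8 and 9 they may also depend on the fixed data there. Estimates hold for every initial state unless $x_1(0)=0$ is invoked. Functions of the state inside time integrals are evaluated along the chain. A time integral whose upper limit is below its lower limit is zero.

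The chain is finite, is eventually absorbed, and has total jump rate at most $Cn$. Let $L$ be its generator and $\Gamma H=L(H^2)-2HLH$. Thus $\Gamma H$ is the sum of the squared jumps of $H$, weighted by their rates. If $LH=\varphi+R$ between stopping times $\sigma\le\tau\le\tau_0$, Dynkin's formula and Doob's inequality give
$$\mathbb E\sup_{\sigma\le t\le\tau}\Big|\int_\sigma^t\varphi\Big|\le2\,\mathbb E\Big[1_{\sigma<\tau}\sup_{[\sigma,\tau]}|H|\Big]+\mathbb E\int_\sigma^\tau|R|+2\Big(\mathbb E\int_\sigma^\tau\Gamma H\Big)^{1/2}.\tag{1}$$

Files are lost at rate $x_1$. We use the classical time change
$$\mathcal E_a=\int_{\tau_a}^{\tau_{a-1}}x_1\,dt,\qquad1\le a\le F.$$
For $s\ge0$, the process $(1+s)^{-A(t)}\exp(-s\int_0^tx_1)$ is a bounded martingale. Optional stopping gives $\mathbb E[e^{-s\mathcal E_a}\mid\mathcal F_{\tau_a}]=1/(1+s)$. So the $\mathcal E_a$ are independent mean-one exponentials, and
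$$\tau_k-\sum_{a=k+1}^F\theta_q(a)\mathcal E_a=\int_0^{\tau_k}\big(1-\theta_q(A)x_1\big)\,dt.\tag{2}$$

Define
$$Q=\sum_kkx_k,\qquad G=Q-n,\qquad\xi=G/\sqrt n,\qquad Z_j=\sum_k(j-k)_+x_k\quad(2\le j\le d+1).$$
Then $x_1=Z_2\le\dots\le Z_{d+1}\le dA$ and $Z_{d+1}\ge A$. Also $Z_j\ge jA-Q$, with equality when no file has more than $j$ copies. For $j\le d$, put
$$B_j=\sum_{k\le j}kx_k=jZ_{j+1}-(j+1)Z_j.$$
The variable $Z_j$ jumps by $+1$ at rate $B_j-x_1$, by $-1$ at rate $n1_{Z_j>0}$, and by $-(j-1)$ at rate $x_1$.

**Lemma 1.** For $2\le j\le d+1$ and $a\ge1$,
$$\mathbb E\int_0^\infty Z_j1_{A=a}\,dt\le Cn^{j-2}.$$
Consequently $\mathbb E\tau_0\le Cn^{d-1}\log n$.

*Proof.* For $j=2$ the integral is $\mathcal E_a$ or $0$. The jump rates give $LZ_j\ge jZ_{j+1}-(n+2j+1)Z_j$. Dynkin's formula on $[\tau_a,\tau_{a-1}]$, together with $Z_j\le Cn$, gives the induction step. Since $Z_{d+1}\ge A$, the mean time spent at level $a$ is at most $Cn^{d-1}/a$. ∎

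From now on fix $q\in\{2,\dots,d\}$ and write
$$Z=Z_q,\qquad y=n-qA,\qquad v=1+y_+^2/n.$$
Both $y$ and $v$ are nondecreasing in time. From $Z_{q+1}\ge(q+1)A-Q$ we get
$$B_q\ge n-(q+1)y-qG-(q+1)Z,\tag{3}$$
with equality when no file has more than $q+1$ copies.

## 4. Crossing a critical load

**Lemma 2.** If $A(0)\le a$ and $m\ge n/(q+\frac12)$, then
$$\mathbb E\tau_m\le C\log n+Cn^{q-2}\Big[\log\Big(2+\frac{(qa-n)_+}{\sqrt n}\Big)+\frac{(n-qm)_+^2}{n}\Big].$$

*Proof.* The variable $Q$ increases by one at rate at most $n$ and decreases by one at rate $Q$. Hence
$$LG_+^2\le n(2G_++1)+Q(1-2G_+),\qquad\text{so}\qquad L\xi_+^2\le-2\xi_+^2+C.$$
Since $\xi_+^2\le Cn$, we have $\mathbb E\xi_+^2\le C$ at time $\log n$. Restart the chain at that time, which accounts for the term $C\log n$. For the restarted chain, Dynkin's formula and $\xi_+\le1+\xi_+^2$ give
$$\mathbb E\int_0^{\tau_m}\xi_+\le C(1+\mathbb E\tau_m).\tag{4}$$

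Let $K_0\ge1$ be chosen later. Put $J=\max(K_0\sqrt n,\,n-qm)$ and $\sigma=\tau_m\wedge\inf\{t:y>-J\}$.

Before $\sigma$ we have $qA-n\ge J$ and $Z\ge qA-n-G$. Therefore $1\le Z/(qA-n)+\xi_+/K_0$. Applying Lemma 1 at each level,
$$\mathbb E\sigma\le Cn^{q-2}\log\Big(2+\frac{(qa-n)_+}{\sqrt n}\Big)+\frac1{K_0}\mathbb E\int_0^\sigma\xi_+.\tag{5}$$

On $[\sigma,\tau_m)$ we have $|y|\le J$. Put $u=J/n\in[n^{-1/2},1]$ and $g=\phi(uZ)$, where $\phi(w)=w^2/(1+w^2)$. We claim that on this interval
$$Lg\ge nu^2\big(\tfrac15-CuZ-C\xi_+/K_0\big),\tag{6}$$
with $C$ independent of $K_0$.

If $Z\ge1$, write $\delta^\pm=\phi(u(Z\pm1))-\phi(uZ)$. Then
$$Lg=n(\delta^++\delta^-)+(B_q-n)\delta^++O(uZ).$$
Since $\phi''(0)=2$ and $\phi'''$ is bounded, $\delta^++\delta^-\ge u^2(2-CuZ)$. Also $0\le\delta^+\le C\min(u,u^2Z)$, and (3) gives $B_q-n\ge-C(J+G_++Z)$. Now (6) follows from $u\le nu^3=Ju^2$ and $uG_+\le nu^2\xi_+/K_0$.

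If $Z=0$, then $Lg=B_q\phi(u)\ge B_qu^2/2$. The bound $A\ge n/(q+\frac12)$ gives $(q+1)y\le3n/5$. Thus $B_q\ge2n/5-qG_+$, and (6) holds again.

Apply Dynkin's formula to (6), using $0\le g\le1\le nu^2$. At most $2J$ levels have $|y|\le J$, so Lemma 1 gives
$$\mathbb E(\tau_m-\sigma)\le5+Cn^{q-2}J^2/n+\frac C{K_0}\mathbb E\int_\sigma^{\tau_m}\xi_+.$$
Add (5) and use (4). For $K_0$ large, the multiple of $\mathbb E\tau_m$ on the right is absorbed on the left. ∎

We will need the consequence
$$\mathbb E\int_0^{\tau_{m_q}}\frac{dt}{v}\le Cn^{q-2}\log n.\tag{7}$$
To prove it, let $m'=\lceil n/(q+\frac12)\rceil$. By Lemma 2, the mean time before $\tau_{m'}$ with $2^i\le v<2^{i+1}$ is at most $Cn^{q-2}(\log n+2^i)$. Multiply by $2^{-i}$ and sum over the $O(\log n)$ possible $i$. After $\tau_{m'}$ we have $v\ge cn$. Finally $\mathbb E\tau_{m_q}\le Cn^{q-1}\log n$, by Lemma 2 with $q+1$ in place of $q$ if $q<d$, and by Lemma 1 if $q=d$.

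## 5. Good states

Put
$$D=y+Z=n-\sum_k\min(k,q)x_k,\qquad\psi=\frac{D_+^2-y_+^2}{n}\in[0,n].$$

**Lemma 3.** There is $\eta\in(0,1]$ such that $V=\cosh(\eta\psi)$ satisfies
$$LV\le-c(v+\psi)V+Cv.$$

*Proof.* The variable $D$ jumps by $+1$ at rate $B_q\le n-D$ and by $-1$ at rate $n1_{Z>0}$. The variable $y$ changes only at upward jumps of $D$, and its increase can only lower $\psi$. Put $w=v+\psi=1+D_+^2/n$.

If $D\le1$, then $w\le2$, and $\psi\le4/n$ before and after any jump. So $LV\le C$ and the claim holds.

Let $D>1$. An upward jump raises $\psi$ by at most $(2D+1)/n$, and a downward jump lowers it by $(2D-1)/n$. Both amounts are at most $3D/n\le3$. Since $\psi=0$ when $Z=0$, Taylor's formula gives, with an absolute constant $C_1\ge1$,
$$LV\le\eta\sinh(\eta\psi)\Big[(n-D)\frac{2D+1}{n}-(2D-1)\Big]+C_1\eta^2wV.$$
The bracket is at most $4-2w$, and $V-1\le\sinh(\eta\psi)\le V$. Taking $\eta=1/C_1$ yields $LV\le\eta(4V+2w-wV)$. If $\psi$ exceeds a large constant, then $4V+2w\le wV/2$. Otherwise $4V+2w\le Cv$. ∎

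Since $v$ never decreases, $L(\Phi/v^p)\le v^{-p}L\Phi$ for all $\Phi\ge0$ and $p\ge0$. Hence
$$L(V/v)\le-cV-c\psi V/v+C,\qquad L(V/v^2)\le-cV/v+C/v.\tag{8}$$

We draw two conclusions. First, $\psi\ge\log(V/v)$, so by Jensen's inequality $\zeta(t)=\mathbb E[(V/v)(t)]$ satisfies $\zeta'\le-c\zeta\log\zeta+C$. Thus $\log\zeta$ decreases exponentially while it exceeds a fixed constant. Since $\log\zeta(0)\le n$,
$$\mathbb E[(V/v)(t)]\le C\qquad\text{for }t\ge C\log n.\tag{9}$$

Second, suppose $x_1(0)=0$, and use (8) with $q=2$. Then $V(0)=1$ and $V\ge c\psi\ge c(n-2A)_+x_1/n$. Dynkin's formula gives
$$\mathbb E\int_0^t(n-2A)_+\,x_1\le Cn(1+t).\tag{10}$$

Put $t_0=K\log n$ and $\chi=1_{q<d}$. Call a state **good** if

* $\psi\le K\log n$; and
* when $q<d$, also $|G|\le Y$ and no file has more than $q+1$ copies.

Call a state **bad** if $A\ge m_q$ and it is not good.

**Lemma 4.** For $K$ large enough,
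$$\mathbb E\int_{t_0}^\infty1_{\rm bad}\le n^{-2d-3},\qquad\mathbb P(\text{the state is bad at some }t\ge t_0)\le Cn^{-2d-2},\tag{11}$$
$$\mathbb E\int_{t_0}^{\tau_{m_q}}\frac{V+\chi\xi^4}{v}\le Cn^{q-2}\log n.\tag{12}$$

*Proof.* We first show that, from every initial state,
$$\mathbb P(\text{the state is bad at }t_0)\le n^{-3d-3}.\tag{13}$$
By (9) and $v\le n+1$, we have $\mathbb P(\psi(t_0)>K\log n)\le Cn^{1-\eta K}$. This suffices when $q=d$.

Let $q<d$. Whenever a repair is refused, create a fictitious copy with a mean-one exponential lifetime. The total number $\bar Q\ge Q$ of real and fictitious copies is an $M/M/\infty$ queue. So $\bar Q(t)$ is the sum of independent $\mathrm{Bin}(Q(0),e^{-t})$ and $\mathrm{Poisson}(n(1-e^{-t}))$ variables. For $t\ge\log n$ its mean is $n+O(1)$ and $\mathbb E(\bar Q(t)-n)^4\le Cn^2$. Bernstein's inequality gives $\mathbb P(|\bar Q(t)-n|>Y/2)\le2n^{-cK^2}$.

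Apply this on a grid of mesh at most $1/n$ in $[t_0/2,t_0]$. A grid cell receives more than $Y/2$ arrivals with probability at most $e^{-\sqrt n}$. Hence, for large $K$, the following both hold outside an event of probability at most $n^{-3d-4}$:

* $\bar Q\le n+Y$ throughout $[t_0/2,t_0]$, and $|\bar Q(t_0)-n|\le Y$;
* every copy present at time $t_0/2$ has been erased by time $t_0$.

Suppose also that $A(t_0)\ge m_q$. Then $Z_{q+1}\ge(q+1)A-\bar Q>0$ throughout the interval. So no repair in the interval is refused, and each goes to a file with at most $q$ copies. It follows that $Q(t_0)=\bar Q(t_0)$. Moreover, every surviving file was repaired during the interval and had at most $q+1$ copies after its last repair. This proves (13). Since $\xi^4\le Cn^2$, it also proves
$$\mathbb E[\xi^4(t_0);\,A(t_0)\ge m_q]\le C.\tag{14}$$

The absorbing state is not bad. By the Markov property, the probability of being bad at time $t+t_0$ is therefore at most $n^{-3d-3}\mathbb P(\tau_0>t)$. Integrating and using $\mathbb E\tau_0\le n^d$ gives the first part of (11). The second part follows because every holding time has mean at least $c/n$.

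For the term $V/v$ in (12), apply Dynkin's formula to the second inequality in (8), and use (7) and (9).

For the other term, let $q<d$. At a good state with $A\ge m_q$ we have $Z_{q+1}>0$. So $G$ jumps up at rate $n$ and down at rate $n+G$, which gives
$$LG=-G,\qquad L\xi^4=-4\xi^4+O(1+\xi^2)\le-\xi^4+C.\tag{15}$$
Thus $L(\xi^4/v)\le-\xi^4/v+C/v+Cn^31_{\rm bad}$ before $\tau_{m_q}$. Conclude with (7), (11) and (14). ∎

Fix $K\ge2$ so that Lemma 4 holds for all $q$.

## 6. The corrector

For a function $r$ of $A$, write $\Delta r=r(A-1)-r(A)$. Let $\Psi^-$ denote the value of $\Psi$ after a file is lost. Then
$$L(r\Psi)=rL\Psi+x_1\,\Delta r\,\Psi^-,\qquad\Gamma(r\Psi)\le2r^2\Gamma\Psi+2x_1(\Delta r\,\Psi^-)^2.\tag{16}$$

Let $P_j=Z_j(Z_j+1)/2$, so that $P_j^-\le P_j\le Z_j^2$. The jump rates and $x_1\le Z_j$ give
$$LP_j=(Z_j+1)B_j-nZ_j+O(Z_j^2),\qquad\Gamma P_j\le C(Z_{j+1}+nZ_j^2).\tag{17}$$

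Set
$$\omega_j=\frac{(j-1)!}{(q-1)!}\,n^{q-j},\qquad U=\frac{\log n}{n}\sum_{j=2}^q\omega_jZ_j.$$
Then $\omega_q=1$ and $\omega_{j+1}=j\omega_j/n$. By Lemma 1, for every level $a$,
$$\mathbb E\int_0^\infty U1_{A=a}\le Cn^{q-3}\log n.\tag{18}$$

The first part of the corrector replaces the loss rate $x_1$ by $Z/\omega_2$.

**Lemma 5.** Let $r\ge0$ be a function of $A$, and let $H_1=\frac rn\sum_{j=2}^{q-1}\omega_jP_j$. Consider a state and a number $\Lambda$ with $r\le\Lambda$ and $rZ+|\Delta r|Z^2\le C\Lambda\log n$. At that state,
$$LH_1=r(Z-\omega_2x_1)+O(\Lambda U),\qquad\Gamma H_1\le C\Lambda^2n^{q-2}U.$$
Also $0\le H_1\le Cn^{q-3}rZ^2$ at every state.

*Proof.* By (17) and the formula for $B_j$, we have $LP_j=jZ_{j+1}-nZ_j+O(Z_jZ)$ for $j<q$. In $LH_1$ the main terms telescope to $r(Z-\omega_2x_1)$. By (16), the remainder is at most $C\sum_j(\omega_jZ_j/n)(rZ+|\Delta r|Z^2)\le C\Lambda U$. Similarly,
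$$\Gamma H_1\le C\sum_{j<q}\frac{\omega_j^2}{n^2}\Big[r^2(Z_{j+1}+nZ_j^2)+Z_j(\Delta r\,Z^2)^2\Big]\le C\Lambda^2\sum_{j<q}\frac{\omega_j^2}{n^2}\big[Z_{j+1}+nZ_j\log n\big].$$
Now use $\omega_j\le n^{q-2}$ and $\omega_j\le n\omega_{j+1}$. The last assertion is immediate. ∎

Let $\nu=q+1$ if $q<d$, and $\nu=1$ if $q=d$. On $\mathcal D=\{A\ge m_q,\ y\ge Y\}$, put
$$b=n-\nu y=q\nu(A-\ell_qn),\qquad\Lambda=n/b,\qquad r=\nu y/b=\Lambda-1.$$
Then $\omega_2r=\theta_q(A)$. With $P=P_q$ and this choice of $r$, define
$$H=H_1+H_2+H_3,\qquad H_2=\frac Pb,\qquad H_3=-\chi\,\frac{q\,(P+n)\,G}{\nu by}.$$
If $q=d$, give $b$ and $r$ the same values at $A=0$ as at $A=1$. Then $H=0$ at $A=0$. Finally, let
$$W=\frac{Z^2}n+\frac A{n^2}+\chi\,\frac{(1+\xi^2)(1+\psi)^2}{v}.$$

**Lemma 6.** At good states of $\mathcal D$,
$$|H|\le Cn^{q-2}\log n,\qquad W\le C(V+\chi\xi^4)/v.$$
If in addition $A>m_q$, then
$$LH=1-\theta_q(A)x_1+O\big(\Lambda(U+W)\big),\qquad\Gamma H\le C\Lambda^2(n^{q-2}U+W).$$

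*Proof.* We may assume $A\ge1$. At a good state of $\mathcal D$,
$$2yZ+Z^2=n\psi\le Kn\log n,\qquad n/y^2\le2/v.$$
In particular $Z\le Y\le y$. If $q<d$, then $|G|\le Y\le b$. If $q=d$, then $b=dA$. In both cases $Z\le b$. Using $b+\nu y=n$, we obtain
$$\frac{Z^2}b\le\frac{Z^2+\nu yZ}{n}\le\nu\psi,\qquad\frac{Z^2}n\le\frac{2\psi^2}v,\qquad\frac{Z+1}y\le\frac{2(1+\psi)}v.\tag{19}$$
The bound on $W$ follows, since $(1+\psi)^4\le CV$ and $A/n^2\le C/v$.

*The term $H_1$.* For $A>m_q$, a loss lowers $b$ by at most $q\nu$ and by at most a factor $2$. So $|\Delta(1/b)|\le C/b^2$ and $|\Delta r|\le C\Lambda/b$. By (19), $rZ+|\Delta r|Z^2\le C\Lambda\psi$, and Lemma 5 applies. Also $H_1\le Cn^{q-2}Z^2/b\le Cn^{q-2}\log n$.

*The term $H_2$.* We have $B_q=b-\nu Z-\chi qG$. For $q<d$ this is the equality case of (3), and for $q=d$ it reads $B_d=dA-Z$. By (17),
$$LP=b-\nu yZ-\chi qG(Z+1)+O(Z^2).\tag{20}$$
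Since $x_1\le Z\le b$, formulas (16) and (17) give
$$LH_2=1-rZ-\chi\frac{qG(Z+1)}b+O(Z^2/b),\qquad\Gamma H_2\le C\,\frac{A+nZ^2}{b^2}\le C\Lambda^2W.$$
Here $Z^2/b\le\Lambda W$, and $0\le H_2\le\nu\psi$.

*The term $H_3$, for $q<d$.* Write $H_3=\alpha\Psi$, where $\alpha=-q/(\nu by)$ and $\Psi=(P+n)G$. Formula (20) can be written
$$LP=n-(\nu y+qG)(Z+1)+O(Z^2).$$
Simultaneous jumps of $P$ and $G$ contribute $O(n(Z+1))$ to $L\Psi$. By (15), $LG=-G$, so the two terms $\pm nG$ cancel. As $|G|\le y$,
$$L\Psi=-\nu yG(Z+1)+O\big((n+G^2)(Z+1)+yZ^2\big).$$
By (19), therefore,
$$\alpha L\Psi=\frac{qG(Z+1)}b+O(\Lambda W).$$

Next, $|\Delta\alpha|\le Cn/(by)^2$, and both $|\Psi|$ and $|\Psi^-|$ are at most $Cn(1+\psi)Y$. Since $\min(b,y)\ge Y$ and $\max(b,y)\ge cn$, we have $nY\le Cby$. Hence
$$|H_3|\le C(1+\psi),\qquad|\Delta\alpha\,\Psi^-|\le C\Lambda(1+\psi)/y.$$
By (19) and $x_1\le Z$, the term $x_1\Delta\alpha\,\Psi^-$ in (16) is $O(\Lambda W)$.

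Every jump of $\Psi$ is $O((Z+1)y+Z^2+n)=O(n(1+\psi))$. So every jump of $H_3$ is $O(\Lambda(1+\psi)/y)$, and
$$\Gamma H_3\le Cn\Lambda^2(1+\psi)^2/y^2\le C\Lambda^2W.$$
Adding the three terms proves the lemma. ∎

## 7. Proof of Theorem 1

By (2), it suffices to bound $\mathbb E\sup_{t\le\tau_m}|\int_0^t(1-\theta_q(A)x_1)|$. Note that $\Lambda_m\ge c$. Put
$$\bar m=\lfloor(n-Y)/q\rfloor,\qquad\sigma=\tau_m\wedge\max(t_0,\tau_{\bar m}).$$

**Before $\sigma$.** Lemma 2 gives $\mathbb E\sigma\le Cn^{q-2}\log n$. Also
$$\mathbb E\int_0^{\tau_{\bar m}}\theta_q(A)x_1\le\sum_{a>\bar m}\theta_q(a)\le Cn^{q-3}Y^2\le Cn^{q-2}\log n.$$
Before $\tau_m$ we have $\theta_q(A)\le\Lambda_mn^{q-3}(n-2A)_+$. So (10) gives
$$\mathbb E\int_0^{t_0\wedge\tau_m}\theta_q(A)x_1\le C\Lambda_mn^{q-2}\log n.\tag{21}$$

**After $\sigma$.** If $\sigma<\tau_m$, then $\sigma\ge t_0$ and the chain stays in $\mathcal D$ on $[\sigma,\tau_m]$. Apply (1) with $R=LH-1+\theta_q(A)x_1$.

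At all states involved, good or not, we have the crude bounds $|H|\le Cn^{d+1}$, $|R|\le Cn^{d+2}$ and $\Gamma H\le Cn^{2d+3}$. By (11), bad states contribute $O(1)$ to each term of (1). By Lemma 6, the right side of (1) is therefore at most
$$Cn^{q-2}\log n+C\,\mathbb E\int_\sigma^{\tau_m}1_{\rm good}\,\Lambda(U+W)+C\Big(n^{q-2}\,\mathbb E\int_\sigma^{\tau_m}1_{\rm good}\,\Lambda^2(U+W)\Big)^{1/2}.\tag{22}$$
By (12) and (18),
$$\mathbb E\int_\sigma^{\tau_m}1_{\rm good}(U+W)\le Cn^{q-2}\log n.\tag{23}$$
Since $\Lambda\le\Lambda_m$ before $\tau_m$, the total error is at most $C\Lambda_mn^{q-2}\log n$. This proves the theorem for $q<d$.

**The case $q=d$.** We sharpen (22) and (21), using
$$\sum_{m<a\le n}\frac1a\le2\sqrt{\Lambda_m},\qquad\sum_{a>m}\frac n{a^2}\le2\Lambda_m.$$

At levels $a>n/(2d)$ we have $\Lambda\le2$, so (23) suffices. At a good state with $A=a\le n/(2d)$ we have $y\ge n/2$. Hence $Z\le C\log n$ and $W\le CU+Z_{d+1}/n^2$. By (18) and Lemma 1,
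$$\mathbb E\int_\sigma^{\tau_m}1_{\rm good}1_{A=a}(U+W)\le Cn^{d-3}\log n.$$
At this level $\Lambda=n/(da)$. Summing over $a>m$ bounds (22) by $C\sqrt{\Lambda_m}\,n^{d-2}\log n$.

For (21), let $a_*=\lfloor n/(8\kappa)\rfloor$. The part of the integral before $\tau_{a_*}$ has mean $O(n^{d-2}\log n)$, by (21) with $a_*$ in place of $m$.

The event $\{\tau_{a_*}\le t_0\}$ requires at least $cn$ losses at levels $A\le n/4$ by time $t_0$. By (10), the mean number of such losses is $O(\log n)$. So the event has probability $O(n^{-1}\log n)$. It is independent of $(\mathcal E_a)_{a\le a_*}$. The remaining part of the integral therefore has mean at most
$$\frac{C\log n}n\sum_{m<a\le a_*}\theta_d(a)\le C\sqrt{\Lambda_m}\,n^{d-2}\log n.\qquad∎$$

## 8. Proof of Theorem 2

For (a) and (b), first suppose $f>\ell_q$, and fix $u_0\in(\ell_q,f_q)$. The function $\vartheta_q$ is bounded and Lipschitz on $[u_0,\infty)$. Theorem 1 and a Riemann sum give, uniformly in $u_0n\le k\le F$,
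$$n^{1-q}\tau_k-T_q(k/n)=\int_f^{F/n}\vartheta_q+\frac1n\sum_{k<a\le F}\vartheta_q(a/n)(\mathcal E_a-1)+O_{\mathbb P}\Big(\frac{\log n}n\Big).\tag{24}$$

**(a)** By Kolmogorov's inequality, the right side of (24) tends to zero uniformly, in probability. Now $A(t)\le k$ exactly when $\tau_k\le t$, and $T_q$ is strictly decreasing on $(\ell_q,f_q]$. Hence
$$u_n(t):=A(n^{q-1}t)/n\to a_q(t)$$
for every $t>0$, and also for $t=0$ if $f\le1/q$. Monotonicity makes the convergence locally uniform.

If $f\le\ell_q$, choose $q'>q$ with $\ell_{q'}<f\le1/q'$. Then $a_{q'}(0)=f$, and convergence near $t=0$ on the scale $n^{q'-1}$ gives the claim.

For the profile, take $f>\ell_q$ and $t>0$. By (11), with probability tending to one the state at time $n^{q-1}t$ is good and has $y\ge cn$. Then $Z=O(\log n)$, which settles $q=d$. For $q<d$, it also gives $x_q+x_{q+1}=A+o(n)$ and $qx_q+(q+1)x_{q+1}=n+o(n)$. These two equations give the stated limit.

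**(b)** Multiply (24) by $\sqrt n$. By the functional Lindeberg central limit theorem, the right side converges weakly, as a process in $u=k/n$, to the continuous process
$$S(u)=\gamma+\mathcal B\Big(\int_{u\wedge f}^f\vartheta_q^2\Big).$$
For $k=nu_n(t)$ we have $\tau_k\le n^{q-1}t<\tau_{k-1}$. Apply (24) at $k$ and $k-1$, and use (a). This gives $\sqrt n\,(t-T_q(u_n(t)))\Rightarrow S(a_q(t))$, locally uniformly on $I_q$. Finally,
$$t-T_q(u_n(t))=\int_{a_q(t)}^{u_n(t)}\vartheta_q=\big(u_n(t)-a_q(t)\big)\big(\vartheta_q(a_q(t))+o_{\mathbb P}(1)\big),$$
and $\vartheta_q\circ a_q$ is bounded away from zero on compact subsets of $I_q$.

**(c)** Apply Theorem 1 with $q-1$ in place of $q$, at the level $m_{q-1}=\lceil n/q+Y\rceil$. The error is $O(n^{q-2}\log n/Y)=o(n^{q-2})$. For $a>n/q$,
$$\theta_{q-1}(a)=\frac{n^{q-2}}{q!\,(a-n/q)}+O(n^{q-3}).$$
So the approximating sum has mean $n^{q-2}(\log(n/Y)+O(1))/q!$ and variance $O(n^{2q-4}/Y)$. Here $\log(n/Y)=\frac12\log n+O(\log\log n)$. Lemma 2, applied from time $\tau_{m_{q-1}}$, gives $\mathbb E(\tau_m-\tau_{m_{q-1}})=O(n^{q-2}\log\log n)$.

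**(d)** Let $F_*=\min(F,\lfloor n/d\rfloor)$. Theorem 1 with $q=d$ and $m=0$ gives
$$d!\,n^{1-d}\tau_0=\sum_{a=1}^{F_*}\frac{\mathcal E_a}a-\frac dn\sum_{a=1}^{F_*}\mathcal E_a+O_{\mathbb P}(n^{-1/2}\log n).$$
The first sum has the law of the maximum of $F_*$ independent mean-one exponentials. After subtracting $\log F_*$, it converges to the Gumbel law. Since $F_*/n\to f_d$, we have $\frac dn\sum_{a\le F_*}\mathcal E_a\to df_d$ in probability. ∎

## 9. Proof of Theorem 3

Take $q=d$. Put $s=y/\sqrt n$ and $z=(Z+\frac12)/\sqrt n$. On $[\tau_m,\tau_{m'}]$, the variable $s$ stays in a fixed compact set and $O(\sqrt n)$ levels are visited. Lemma 2, Lemma 1 and (18) give
$$\mathbb E(\tau_{m'}-\tau_m)\le Cn^{d-2},\qquad\mathbb E\int_{\tau_m}^{\tau_{m'}}x_1\le C\sqrt n,\qquad\mathbb E\int_{\tau_m}^{\tau_{m'}}U\le Cn^{d-5/2}\log n.\tag{25}$$

Let $M(s)=\int_0^\infty e^{-sw-w^2/2}\,dw$ be the Mills ratio. Then $M'(s)=sM(s)-1$ and $h(s)=1/M(s)-s>0$. Define
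$$g(s,z)=\frac1{h(s)}\int_0^z\Big(1-\frac{M(s+w)}{M(s)}\Big)dw.$$
Differentiation gives
$$g_{zz}-(s+z)g_z=1-\frac z{h(s)},\qquad g_z(s,0)=0.$$
For bounded $s$ and $z\ge-1$, the first three $z$-derivatives of $g$ are bounded, and $|g|+|g_s|\le C(1+|z|)$.

The upward jump rate of $Z$ is $n-\sqrt n(s+z)+\frac12-x_1$. Since $g_z(s,0)=0$, the values of $g$ at $z=\pm1/(2\sqrt n)$ differ by $O(n^{-3/2})$. So in $Lg$ we may replace the downward rate $n1_{Z>0}$ by $n$, at a cost $O(n^{-1/2})$. With $r=1/(\sqrt n\,h(s))$, Taylor's formula gives
$$Lg=1-rZ+O\Big(\frac{(1+z)(1+x_1)}{\sqrt n}\Big),\qquad\Gamma g\le C(1+z)^2.$$

At good states in the window, $z\le C\sqrt{\log n}$. Also $r\le C/\sqrt n$ and $|\Delta r|\le C/n$. Hence Lemma 5 applies to this $r$ with $\Lambda=1$. At those states, $\tilde H=H_1+g$ satisfies
$$L\tilde H=1-\omega_2rx_1+O\Big(U+(1+x_1)\sqrt{\tfrac{\log n}n}\Big),$$
$$\Gamma\tilde H\le C(n^{d-2}U+\log n),\qquad|\tilde H|\le Cn^{d-5/2}\log n.$$

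Apply (1) to the part of $[\tau_m,\tau_{m'}]$ after $t_0$, using (25). Bad states contribute $O(1)$, by the same crude bounds as in Section 7. In the window $n-2A\ge n/4$, so by (10) the part before $t_0$ contributes $O(n^{d-5/2}\log n)$. Altogether,
$$\mathbb E\Big|\tau_{m'}-\tau_m-\frac{n^{d-2}}{(d-1)!\sqrt n}\sum_{m'<a\le m}\frac{\mathcal E_a}{h\big((n-da)/\sqrt n\big)}\Big|=O\big(n^{d-9/4}\sqrt{\log n}\big).$$
After division by $n^{d-2}$, the weighted sum has variance $O(n^{-1/2})$. Its mean is a Riemann sum of mesh $d/\sqrt n$ for $\frac1{d!}\int_{s_0}^{s_1}ds/h(s)$. ∎
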